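\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{reduction}{Reduction}
\newcommand{\Os}{O^\star}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Detecting Multiway Cuts of Size $k$ in $\Os(2^{o(k)})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Multiway Cut problem asks whether a given set of terminals in an undirected graph can be pairwise disconnected by deleting at most $k$ edges. A sequence of algorithms lowered its running time to $\Os(1.84^k)$ [Cao et al.\ (IPL'14)]. The recent refutation of the Exponential Time Hypothesis removed the evidence that exponential dependence on $k$ is necessary, but it does not directly give a faster algorithm.

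We give a randomized algorithm with running time $\Os(2^{k/(\log k)^{1/4-o(1)}})$ for any number of terminals. It follows the design of the Feedback Vertex Set algorithm of [Li and Nederlof (SODA'20)]: random sampling makes progress until the instance is sparse, and then a different algorithm takes over. First, we show that contracting $o(k)$ random, well-connected vertex sets allows us to halve any instance that is not yet sparse. Second, we give a short, locally checkable certificate that the terminals are separated. This reduces the sparse instances to sparse Boolean constraint satisfaction.
\end{abstract}

\section{Introduction}

Multiway Cut extends the minimum cut problem to more than two terminals. The input is an undirected multigraph $G$, a set $X\subseteq V(G)$ of \emph{terminals}, and an integer $k$. A \emph{multiway cut} is a set of edges that meets every path between two different terminals, and we must decide whether there is one of size at most $k$. The problem is NP-hard already for three terminals~\cite{DJPSY}. We put no bound on $|X|$, and we look for running times $\Os(f(k))$ with $f$ growing as slowly as possible.\footnote{$\Os(\cdot)$ hides factors polynomial in the input size. Logarithms are in base $2$.}

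Multiway Cut is a natural place to ask this question. Much of the parameterized theory of graph separation grew out of it, including the notion of important separators~\cite{Marx}. It is also the simplest cut problem in which a solution has unboundedly many sides.

\paragraph{The race for the fastest Multiway Cut algorithm.}
Figure~\ref{fig:race} lists the main steps. Marx~\cite{Marx} gave an explicit fixed-parameter algorithm, and Chen, Liu and Lu~\cite{CLL} gave a single-exponential one. Xiao~\cite{Xiao} lowered the base to $2$, and Cao, Chen and Fan~\cite{CCF} lowered it to $1.84$. To our knowledge this is still the best bound for general graphs.

The Exponential Time Hypothesis (ETH) ruled out time $\Os(2^{o(k)})$, but it was refuted in two preprints of October 2026~\cite{Anthropic,OpenAI}. Subexponential algorithms have since been found for Feedback Vertex Set~\cite{KPSXZ}, Cluster Editing~\cite{FS,KPSXZ} and Hamiltonicity~\cite{ALSX,KKN}, among others. Each needs a reduction to satisfiability instances whose size is very nearly linear in the parameter.

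For Multiway Cut there are two obstacles to such a reduction. The graph may be much larger than $k$, and the kernel of Wahlstr\"om~\cite{Wah} still has quasipolynomially many edges. Moreover, even in a graph with $O(k)$ edges, the obvious certificate names a terminal for every vertex, which takes $\Theta(k\log k)$ bits.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference}&\textbf{Running Time}&\textbf{Deterministic?}&\textbf{Year}\\
\hline\hline
Marx~\cite{Marx}&$\Os(4^{k^3})$&yes&2006\\ \hline
Chen et al.~\cite{CLL}&$\Os(4^k)$&yes&2009\\ \hline
Xiao~\cite{Xiao}&$\Os(2^k)$&yes&2010\\ \hline
Cao et al.~\cite{CCF}&$\Os(1.84^k)$&yes&2014\\ \hline
this paper&$\Os(2^{k/(\log k)^{1/4-o(1)}})$&no&2026\\ \hline
\end{tabular}
\caption{Parameterized algorithms for (edge) Multiway Cut.}
\label{fig:race}
\end{figure}

\paragraph{Our contributions.}
We overcome both obstacles.

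\begin{theorem}\label{thm:main}
Multiway Cut has a randomized algorithm that runs in time $\Os(2^{k/(\log k)^{1/4-o(1)}})$ and polynomial space. It rejects every no-instance and accepts every yes-instance with probability at least $1/2$.
\end{theorem}

In particular, Multiway Cut can be solved in time $\Os(c^k)$ for every $c>1$. Our treatment of the second obstacle also gives an exact algorithm.

\begin{theorem}\label{thm:edges}
Multiway Cut on multigraphs with $m$ edges can be solved deterministically in time $\Os(2^{m/(\log m)^{1/2-o(1)}})$ and polynomial space.
\end{theorem}

Both theorems use the algorithms of~\cite{Anthropic,OpenAI} as a black box, through Theorem~\ref{thm:csp} below. Our results concern edge deletion; we do not obtain them for the variant in which vertices are deleted.

\paragraph{Our Techniques.}
Our starting point is the dichotomy with which Li and Nederlof~\cite{LN} broke the $\Os(3^k)$ bound for Feedback Vertex Set. They remove vertices of low degree and then sample a vertex with a bias towards high degree. Either this probabilistic reduction succeeds unusually often, or the graph has $O(k)$ edges and a faster algorithm applies. We keep this design, but both of its halves need new arguments.

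The reduction in~\cite{LN} loses a constant factor in success probability for each solution vertex, which a subexponential algorithm cannot afford. We therefore sample places that the solution \emph{avoids}. We group the vertices into connected parts with at most $T$ outgoing edges each, until any two adjacent parts together have more than $T$ edge-disjoint paths to the terminals. If many more than $kT$ edges run between parts, then the two parts at a random such edge are probably not cut by the solution. We contract $O(k/T)$ such pairs, merge some of them along random flow paths, and extend each to a minimum isolating cut. We show that these few isolating cuts absorb \emph{half of the instance}. Thus each halving costs only a factor $2^{O(k/T)}$.

Contracting random objects that probably avoid a small cut goes back to Karger~\cite{Karger}. Our analysis uses the double sampling argument for $\varepsilon$-nets~\cite{HW}, and small samples were used to find separators in~\cite{FM}.

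In the sparse case we must certify that the terminals are separated, using far fewer than $\log k$ bits per edge. Where a component of the solution expands, each vertex is close to one of a few vertices whose components we can guess. Where it does not expand, we contract small balls and repeat on the few edges that remain. This is an adaptation of the hierarchical ball growing of~\cite{AKPW}. We then encode the certificate by the grouping method of Koana, Kumabe and Nederlof~\cite{KKN}.

\paragraph{Paper Organization.}
Section~\ref{sec:prel} fixes notation and states the results we cite. Section~\ref{sec:parts} introduces the parts and proves the sampling lemma. Section~\ref{sec:prob} gives the probabilistic reduction, and Section~\ref{sec:alg} proves both theorems. The algorithm for sparse instances is more technical and is deferred to Section~\ref{sec:sparse}.

\section{Preliminaries}\label{sec:prel}

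Graphs are undirected and may have parallel edges; loops are discarded. For $A\subseteq V(G)$, let $\delta(A)$ be the set of edges with exactly one end in $A$, let $d(A)=|\delta(A)|$, and let $\deg(A)=\sum_{v\in A}\deg(v)$. We use the standard inequalities
\begin{align}
d(A\cap B)+d(A\cup B)&\le d(A)+d(B),\label{eq:sub}\\
d(A\setminus B)+d(B\setminus A)&\le d(A)+d(B).\label{eq:posi}
\end{align}
For disjoint $A$ and $B$, let $\lambda(A,B)=\min\{d(Z):A\subseteq Z\subseteq V(G)\setminus B\}$. The inclusion-minimal minimizer $Z$ is unique and can be found in polynomial time. Every component of $G[Z]$ meets $A$. We write $\opt$ for the minimum size of a multiway cut.

\paragraph{Identifications.}
To \emph{identify} a set $S$ that contains at most one terminal is to replace it by a single vertex, which is a terminal if $S$ contained one. This is the only way in which our reductions change the graph. A multiway cut of the new graph is one of the old graph, so $\opt$ never decreases. The identification is \emph{safe} if $\opt$ stays the same. It is safe whenever $S$ lies in one component of $G-C$ for some minimum multiway cut $C$.

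\paragraph{Isolating Cuts.}
For a vertex set $A$ and $a\in A$, the \emph{isolating set} $Z_a$ is the minimal minimizer for $\lambda(a,A-a)$. The following lemma is essentially from~\cite{DJPSY}. We prove it because we also need it for sets $A$ larger than $X$.

\begin{lemma}\label{lem:iso}
Let $X\subseteq A\subseteq V(G)$. The sets $Z_a$ for $a\in A$ are pairwise disjoint, and it is safe to identify each of them.
\end{lemma}
\begin{proof}
For $a\ne b$, the sets $Z_a\setminus Z_b$ and $Z_b\setminus Z_a$ still isolate $a$ and $b$. By~\eqref{eq:posi} both are minimizers, so minimality gives $Z_a\cap Z_b=\emptyset$.

Let $C$ be a minimum multiway cut, and let $R$ be the component of $a$ in $G-C$. Since $d(R\cap Z_a)\ge d(Z_a)$, inequality~\eqref{eq:sub} gives $d(R\cup Z_a)\le d(R)$. Hence $C'=(C\setminus\delta(R))\cup\delta(R\cup Z_a)$ is no larger than $C$. The set $R\cup Z_a$ contains at most one terminal. So a path between two terminals that avoids $C'$ stays outside $R\cup Z_a$, even after $Z_a$ is identified. Such a path would avoid $C$, which is impossible. Thus identifying $Z_a$ is safe. The other sets $Z_b$ remain minimizers afterwards, and we repeat the argument.
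\end{proof}

\paragraph{Known Results.}
An \emph{$A$-path} joins two different vertices of $A$ and has no other vertex in $A$.

\begin{theorem}[Lov\'asz~\cite{Lov}, Cherkassky~\cite{Che}]\label{thm:lc}
Given a graph and a vertex set $A$, one can find in polynomial time a multiset of $A$-paths such that each edge lies on at most two of them and each $a\in A$ is an end of exactly $2\lambda(a,A-a)$ of them.
\end{theorem}

\begin{theorem}[Wahlstr\"om~\cite{Wah}]\label{thm:wah}
There is a randomized polynomial time algorithm that, given a graph $H$, an integer $t\ge2$ and a vertex set $Y$ with $\deg(Y)\le t$, outputs a set $F$ of $2^{O(\log^4t)}$ edges. With probability at least $1/2$ the following holds: for every partition of $Y$, some minimum edge set meeting all paths between different blocks is contained in $F$.
\end{theorem}

\begin{theorem}[\cite{Anthropic,OpenAI}, as stated in {\cite[Theorem~2.2]{KKN}}]\label{thm:csp}
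Consider constraints on $n\ge2$ Boolean variables. Suppose that each constraint involves at most $n^{9/10}$ variables and can be evaluated in $n^{O(1)}$ time, and that the arities sum to $O(n)$. Then one can decide deterministically, in $2^{O(n/\sqrt{\log n})}$ time and $n^{O(1)}$ space, whether some assignment satisfies all constraints.
\end{theorem}

\section{Partitions and Small Cuts}\label{sec:parts}

Fix an integer $T\ge4$. A region with at most $T$ outgoing edges and no terminal is easy to handle, however large it is. We therefore measure an instance by the number of edges outside such regions.

\begin{definition}[$T$-partition]
A \emph{$T$-partition} is a partition $\cP$ of $V(G)$ into connected sets, each of which is a single vertex or a terminal-free set $P$ with $d(P)\le T$. An edge between different parts is \emph{crossing}. The \emph{size} of $\cP$ is the number $\frac12\sum_{P\in\cP}d(P)$ of crossing edges. If a crossing edge $e$ has no terminal end, its \emph{cluster} $S_e$ is the union of the two parts containing its ends.
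\end{definition}

\begin{observation}\label{obs:few}
For any edge set $D$, there are at most $T|D|$ edges $e$ whose cluster $S_e$ does not lie in one component of $G-D$.
\end{observation}
\begin{proof}
For such an edge, either $e\in D$ or one of its two parts contains an edge of $D$. A part that contains an edge is not a single vertex, so it meets at most $T$ crossing edges.
\end{proof}

Our first rule plays the role of the low-degree rules for Feedback Vertex Set. It changes only the partition.

\begin{reduction}\label{red:merge}
Suppose that some cluster satisfies $\lambda(S_e,X)\le T$, and let $Z$ be the minimal minimizer. Replace $\cP$ by the partition consisting of $Z$ and the components of $G[P\setminus Z]$ for all $P\in\cP$.
\end{reduction}

\begin{lemma}\label{lem:merge}
Reduction~\ref{red:merge} produces a $T$-partition of strictly smaller size.
\end{lemma}
\begin{proof}
The set $Z$ is terminal-free, and it is connected because $S_e$ is. Let $S_e=P_1\cup P_2$, where $P_1,P_2\in\cP$. Then $d(Z)\le T$ and $d(Z)\le d(S_e)<d(P_1)+d(P_2)$. For any other part $P$, the set $Z\setminus P$ contains $S_e$, so $d(Z\setminus P)\ge d(Z)$. By~\eqref{eq:posi} we get $d(P\setminus Z)\le d(P)$. Finally, the values of $d$ on the components of $G[P\setminus Z]$ sum to $d(P\setminus Z)$.
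\end{proof}

After polynomially many applications, every cluster has $\lambda(S_e,X)>T$. We now show that $O(k/T)$ random sets with this property are representative: a set with $O(k)$ outgoing edges that contains them and the terminals must meet most of the others.

\begin{lemma}[Sampling]\label{lem:sample}
Let $\mathcal D$ be a distribution on sets $S\subseteq V(G)\setminus X$ with $\lambda(S,X)>T$. Let $q=\lceil128k/T\rceil$ and $M=32q$, and draw $S_1,\dots,S_M$ independently from $\mathcal D$. With probability at least $1/2$, every $Z\supseteq X\cup S_1\cup\dots\cup S_M$ with $d(Z)\le4k$ satisfies
\[ \miss(Z):=\Pr_{S\sim\mathcal D}[S\cap Z=\emptyset]\le 1/4. \]
\end{lemma}
\begin{proof}
For each sample, fix a set $Z$ as in the statement that maximizes $\miss(Z)$. There is one, since $V(G)$ qualifies. By Markov's inequality it suffices to prove $\E[\miss(Z)]\le1/8$.

Draw $M+q$ independent sets $S_i$, and choose a uniformly random set $J$ of $q$ indices. Use the sets with indices outside $J$ as the sample that determines $Z$. Call $i\in J$ \emph{missed} if $S_i\cap Z=\emptyset$. The sets with indices in $J$ are independent of the sample, so the expected number of missed indices is $q\,\E[\miss(Z)]$. We bound this number with all $M+q$ sets fixed, so that only $J$ is random.

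Call $i$ \emph{solitary} if $S_i$ is disjoint from all the other sets. For each non-solitary $i$, fix a \emph{partner} $j\ne i$ with $S_i\cap S_j\neq\emptyset$. In an auxiliary copy of $G$, identify each solitary $S_i$ into a vertex $a_i$. Let $A$ consist of these vertices, the terminals, and all vertices of the non-solitary sets. Give each non-terminal vertex of $A$ an \emph{owner}, namely the index of one set from which it comes. Fix $A$-paths as in Theorem~\ref{thm:lc}. They have no inner vertices in $A$, so they are also paths of $G$. Since $\lambda(a_i,A-a_i)\ge\lambda(S_i,X)>T$, each $a_i$ is an end of more than $2T$ paths. None of these choices depends on $J$.

Call $i\in J$ \emph{unlucky} in either of the following cases:
\begin{itemize}
\item $i$ is not solitary and its partner is in $J$;
\item $i$ is solitary and at least half of the paths from $a_i$ end at a vertex whose owner is in $J$.
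\end{itemize}
For $j\ne i$ we have $\Pr[j\in J\mid i\in J]\le q/M$. By Markov's inequality, an index is unlucky with probability at most $2q/M$ given that it is in $J$. So the expected number of unlucky indices is at most $2q^2/M$.

Suppose that $i$ is missed but not unlucky. Then $i$ is solitary, since otherwise $S_i$ would meet its partner's set, which lies in $Z$. So more than $T$ of its paths end at a terminal or in a sampled set. Each of them starts outside $Z$ and ends inside $Z$, and hence uses an edge of $\delta(Z)$. Different such indices $i$ give different paths, and at most $2d(Z)\le8k$ paths use $\delta(Z)$. There are therefore at most $8k/T$ such indices. Altogether,
\[ \E[\miss(Z)]\le\frac{2q}{M}+\frac{8k}{qT}\le\frac1{16}+\frac1{16}.\qedhere \]
\end{proof}

\section{Probabilistic Reduction}\label{sec:prob}

To use Lemma~\ref{lem:sample}, we need a set $Z$ around the sample that has few outgoing edges and can be safely shrunk. We could get one by guessing the solution component of each sampled cluster, but this costs up to $\log k$ bits per cluster, which is too much for small $T$. Instead we merge clusters only while there is a large flow between them. This costs one bit per merge. As in~\cite{LN}, the mark (P) indicates a rule that may fail.

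\begin{reduction}[P]\label{red:sample}
Assume that $\deg(X)\le4k$, that $\cP$ is a $T$-partition of size $m\ge28kT$, and that Reduction~\ref{red:merge} does not apply. Let $M$ be as in Lemma~\ref{lem:sample}.
\begin{enumerate}
\item Sample $M$ crossing edges uniformly and independently. Abort if one has a terminal end. Otherwise identify each of their clusters, so that overlapping clusters become one vertex. Let $A$ consist of the resulting vertices and the terminals.
\item While $\sum_{a\in A}\lambda(a,A-a)>4k$, compute $A$-paths by Theorem~\ref{thm:lc} and pick one uniformly at random. Abort if both its ends are terminals. Otherwise identify its two ends into one vertex of $A$.
\item Compute the isolating sets $Z_a$ for $a\in A$, and identify each of them. Let $Z$ be the set of vertices of the original graph that end up in some $Z_a$. The new partition consists of the $|A|$ identified vertices and the components of $G[P\setminus Z]$ for all $P\in\cP$. Abort if its size exceeds $m/2$.
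\end{enumerate}
\end{reduction}

\begin{lemma}\label{lem:halve}
Reduction~\ref{red:sample} takes polynomial time. Unless it aborts, it outputs a graph with $\deg(X)\le4k$ and a $T$-partition of size at most $m/2$. If $\opt\le k$, then with probability at least $2^{-2M-1}$ it does not abort and leaves $\opt$ unchanged.
\end{lemma}
\begin{proof}
Each iteration of Step~2 reduces the number of non-terminals in $A$, so there are at most $M$ iterations. In Step~3 we have $\sum_ad(Z_a)\le4k$. This bounds both $d(Z)$ and the new value of $\deg(X)$ by $4k$.

Consider a part $P\not\subseteq Z$. It is not a terminal and belongs to no sampled cluster, so Steps~1 and~2 do not affect it and it is disjoint from $A$. For every $P'\subseteq P$ and $a\in A$ we therefore have $d(Z_a\setminus P')\ge d(Z_a)$, and~\eqref{eq:posi} gives $d(P'\setminus Z_a)\le d(P')$. Removing the sets $Z_a$ one at a time yields $d(P\setminus Z)\le d(P)$. So the new partition is a $T$-partition, and its size $m'$ satisfies
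\begin{equation}\label{eq:size}
m'\le\frac12\Big(4k+\sum_{P\not\subseteq Z}d(P)\Big)\le 2k+|E'|,
\end{equation}
where $E'$ is the set of crossing edges of $\cP$ with an end in some part $P\not\subseteq Z$.

Now let $C$ be a minimum multiway cut, with $|C|\le k$. Call a crossing edge \emph{good} if it has no terminal end and its cluster lies in one component of $G-C$. By Observation~\ref{obs:few}, at most $4k+kT\le2kT$ crossing edges are not good. We consider three events in turn, each conditioned on the preceding ones.

First, all sampled edges are good with probability at least $(13/14)^M\ge2^{-M}$.

Second, the sampled edges are now independent and uniform among the good edges. Apply Lemma~\ref{lem:sample} to the cluster of a uniformly random good edge. With probability at least $1/2$, the sample has the following property: whatever set $Z$ Step~3 produces, at most $m/4$ good edges have a cluster disjoint from $Z$.

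Third, each iteration of Step~2 chooses among $\sum_a\lambda(a,A-a)>4k$ paths, of which at most $2k$ meet $C$. So for any fixed sample of good edges, all chosen paths avoid $C$ with probability at least $2^{-M}$.

Suppose that all three events occur. Every identification in Steps~1 and~2 then takes place within a component of $G-C$, so it is safe and causes no abort. Step~3 is safe by Lemma~\ref{lem:iso}. It remains to bound $|E'|$. An edge of $E'$ is not good, or is good with a cluster disjoint from $Z$, or has a cluster that meets both $Z$ and its complement. By Observation~\ref{obs:few} with $D=\delta(Z)$, there are at most $4kT$ edges of the last kind. Hence~\eqref{eq:size} gives
\[ m'\le 2k+2kT+m/4+4kT\le m/4+7kT\le m/2.\qedhere \]
\end{proof}

\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $4\le T\le k$ and $\Lambda\ge2$, and suppose that $G$ has at most $\Lambda k$ edges and $\deg(X)\le4k$. There is a randomized polynomial time algorithm $\mathtt{Sparsify}(G,X,k,T)$ that either aborts or outputs a graph obtained from $G$ by identifications, again with $\deg(X)\le4k$, and a $T$-partition of it of size less than $28kT$. If $\opt\le k$, then with probability at least $2^{-O((k/T)\log\Lambda)}$ it does not abort and leaves $\opt$ unchanged.
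\end{lemma}
\begin{proof}
Start from the partition into single vertices. Apply Reduction~\ref{red:merge} exhaustively. If the size is still at least $28kT$, apply Reduction~\ref{red:sample} and repeat. The size halves in each round, so there are at most $\log\Lambda$ rounds. The claim follows from Lemma~\ref{lem:halve} and $M=O(k/T)$.
\end{proof}

\section{$\Os(2^{o(k)})$ Time Algorithm}\label{sec:alg}

The following lemma handles the output of \texttt{Sparsify}. We prove it in Section~\ref{sec:sparse}.

\begin{lemma}\label{lem:sparse}
Given a $T$-partition of size at most $m$, where $4\le T\le\sqrt{\log m}$, Multiway Cut can be solved deterministically in time $\Os(2^{m/(\log m)^{1/2-o(1)}})$ and polynomial space.
\end{lemma}

Theorem~\ref{thm:edges} is the case where $T=4$ and all parts are single vertices.

For Theorem~\ref{thm:main} we need $T$ well below $\sqrt{\log k}$. With such a $T$ we cannot afford the $O(\log^4k)$ halvings needed after one use of Theorem~\ref{thm:wah}. We therefore sparsify twice, first with a larger $T$, and shrink the insides of the parts in between.

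\begin{lemma}\label{lem:shrink}
Given a $T$-partition of size at most $m$, where $m\ge2$, a randomized polynomial time algorithm \textup{\texttt{Shrink}} contracts edges inside parts so that at most $m\log m\cdot2^{O(\log^4T)}$ edges remain. With probability at least $1/2$, it leaves $\opt$ unchanged.
\end{lemma}
\begin{proof}
Consider each part $P$ with more than one vertex. If $d(P)=0$, contract it entirely. Otherwise let $H$ consist of $G[P]$ and the edges of $\delta(P)$, where the outer end of each such edge is replaced by a new vertex of degree one. Let $Y$ be the set of new vertices. Run Theorem~\ref{thm:wah} on $(H,Y)$ independently $\lceil\log m\rceil+2$ times, let $F$ be the union of the outputs, and contract the edges of $G[P]$ outside $F$. There are at most $2m$ such parts. This gives the size bound, and with probability at least $1/2$ every part has a successful run.

In that case we show, one part at a time, that the contractions are safe. Let $C$ be a minimum multiway cut of the current graph $G$. Partition $Y$ according to the components of $G-C$ that contain the original outer ends. Then $C\cap E(H)$ separates the blocks in $H$. Replace it by a minimum such edge set contained in $F$, and call the result $C'$. On a path that avoids $C'$, any two successive vertices outside $P$ lie in the same component of $G-C$. As $P$ has no terminal, $C'$ is a multiway cut. It is minimum and contains none of the contracted edges.
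\end{proof}

\begin{algorithm}[ht]
\caption{$\mathtt{MWC}(G,X,k)$}
\textbf{Input}: Graph $G$, terminals $X$, and a sufficiently large integer $k$.\\
\textbf{Output}: \texttt{Yes} or \texttt{No}. If a subroutine aborts, the output is \texttt{No}.
\begin{algorithmic}[1]
\State Identify each isolating set for $A=X$; \textbf{if} now $\deg(X)>2k$ \textbf{then return} \texttt{No}
\State Compute $F$ by Theorem~\ref{thm:wah} with $Y=X$, and contract all edges outside $F$ with no terminal end
\State $(G,\cP)\gets\mathtt{Sparsify}(G,X,k,T_1)$, where $T_1=\lceil\log^5k\rceil$
\State $G\gets\mathtt{Shrink}(G,\cP)$
\State $(G,\cP)\gets\mathtt{Sparsify}(G,X,k,T_2)$, where $T_2=\lceil(\log k)^{1/4}\rceil$
\State \Return the answer of Lemma~\ref{lem:sparse} on $(G,X,k)$ and $\cP$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k$ below a suitable constant we use~\cite{Xiao}. Otherwise consider one run of \texttt{MWC}. Identifications never decrease $\opt$, so the answer \texttt{Yes} is always correct. Lines~1 to~5 take polynomial time. Line~6 uses Lemma~\ref{lem:sparse} with $m=28kT_2$, so it takes time $\Os(2^{k/(\log k)^{1/4-o(1)}})$.

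Suppose that $\opt\le k$. We bound the probability that each line preserves $\opt$ and does not stop the run.
\begin{itemize}
\item Line~1 is safe by Lemma~\ref{lem:iso}. The components of the terminals in an optimal solution isolate them, so afterwards $\deg(X)=\sum_x\lambda(x,X-x)\le2k$.
\item Line~2 is safe with probability at least $1/2$. It leaves $2^{O(\log^4k)}$ edges and does not change $\deg(X)$.
\item Line~3 succeeds with probability $2^{-O(k/\log k)}$, by Lemma~\ref{lem:sparsify}.
\item Line~4 is safe with probability at least $1/2$. It leaves $k\cdot2^{O((\log\log k)^4)}$ edges and does not change $\deg(X)$.
\item Line~5 succeeds with probability $2^{-O(k(\log\log k)^4/(\log k)^{1/4})}$, by Lemma~\ref{lem:sparsify}.
\end{itemize}
So one run answers \texttt{Yes} with probability at least $p=2^{-O(k(\log\log k)^4/(\log k)^{1/4})}$. We perform $\lceil1/p\rceil$ independent runs and accept if one of them does.
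\end{proof}

\section{Sparse Instances}\label{sec:sparse}

In this section we prove Lemma~\ref{lem:sparse}. Let $N=2m$, which we may assume is large. The crossing edges form a multiway cut, so we may also assume $k\le m$. We ignore isolated terminals.

\subsection{Ports and Gadgets}

A \emph{port} is a pair consisting of a crossing edge and one of its ends, so there are at most $N$ ports. For each terminal, choose one of its ports as a \emph{terminal port}. A \emph{gadget} is a nonempty set of ports together with a cost for each of its partitions. We use three kinds.
\begin{enumerate}
\item The two ports of a crossing edge form a gadget. Keeping them together costs $0$, and splitting them costs $1$.
\item If a single-vertex part has ports $u_1,\dots,u_j$, then each $\{u_i,u_{i+1}\}$ is a gadget. Keeping it together costs $0$, and splitting it costs $\infty$.
\item The at most $T$ ports in any other part $P$ form a gadget. A partition costs the minimum number of edges whose deletion from $G[P]$ separates ports in different blocks. If this is impossible or needs more than $T$ edges, it costs $\infty$.
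\end{enumerate}
Since $T^T=N^{o(1)}$, all costs can be tabulated in polynomial time using~\cite{Xiao}. Each port lies in at most three gadgets. Let $\Gamma$ be the graph on the ports in which two ports are adjacent if they share a gadget. Its maximum degree is at most $T$.

A \emph{configuration} chooses a partition of every gadget, and its cost is the sum of their costs. The chosen blocks generate an equivalence relation on the ports. The configuration is \emph{feasible} if no two terminal ports are equivalent.

\begin{observation}\label{obs:config}
The minimum cost of a feasible configuration is $\opt$.
\end{observation}
\begin{proof}
Given a feasible configuration of finite cost, delete the edges that its costs account for. A remaining path between two terminals would give a chain of equivalent ports between their terminal ports. So the deleted edges form a multiway cut.

Conversely, let $C$ be a minimum multiway cut. It has at most $T$ edges inside each part $P$, since otherwise we could replace those edges by $\delta(P)$. Split the gadgets of the crossing edges in $C$, and partition the ports in each part $P$ by the components of $G[P]-C$. This costs at most $|C|$, and equivalent ports lie in the same component of $G-C$.
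\end{proof}

\subsection{Short Certificates of Feasibility}

A configuration is feasible exactly when the ports can be labeled so that each block has a single label and the terminal ports have distinct labels. This is a system of equations between labels. Our certificate repeatedly substitutes for each port a nearby port or a nearby known label, until all equations are trivial. Set
\[
L=\lceil\log^2N\rceil,\quad h=\big\lceil\sqrt{\log L}\,\big\rceil,\quad \kappa=2^h,\quad r=2\kappa\lceil\log L\rceil,\quad D_i=(4r+1)^i.
\]
Note that $\kappa^h\ge L$.

An \emph{anchoring} is a set $Q$ of ports that contains all terminal ports, together with a map $\alpha$ from $Q$ to the ports that fixes every terminal port. For each $w\in Q$ we create an \emph{anchor} $\hat w$ with \emph{location} $w$ and \emph{label} $\alpha(w)$. An \emph{object} is a port or an anchor, and a port is its own location. The distance between two objects is the distance in $\Gamma$ between their locations.

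Given an anchoring, a \emph{certificate} is a set of \emph{items} of the following kinds.
\begin{itemize}
\item A \emph{link} is a triple $(g,u,u')$, where $u$ and $u'$ are ports of the gadget $g$.
\item A \emph{step of level $i$}, for $0\le i\le h$, is a tuple $(u,v;u',v')$ of objects at pairwise distance at most $D_{i+1}$, where $u\neq v$ and at least one of $u,v$ is a port. We say that it \emph{treats} $(u,v)$, and that it \emph{sends} $u$ to $u'$ and $v$ to $v'$. An anchor must be sent to itself. If $u'$ and $v'$ are both anchors, they must have the same label.
\end{itemize}
The certificate is \emph{valid} if it passes test (a) at every gadget $g$ and tests (b)--(d) at every port $w$.
\begin{enumerate}
\item[(a)] For each port $u$ of $g$ there is exactly one link $(g,u,u')$.
\item[(b)] For each link $(g,w,u')$ with $u'\ne w$, some step of level $0$ treats $(w,u')$. If $w$ is a terminal port, some step of level $0$ treats $(w,\hat w)$.
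\item[(c)] Within each level, all steps that send $w$ somewhere send it to the same object.
\item[(d)] If $(u,v;u',v')$ is a step of level $i$ with $w\in\{u',v'\}$ and $u'\ne v'$, then $i<h$ and some step of level $i+1$ treats $(u',v')$.
\end{enumerate}
By (a), a valid certificate \emph{describes} a configuration: in each gadget, group the ports $u$ by the value of $u'$.

\begin{lemma}\label{lem:sound}
For any anchoring, the configuration described by a valid certificate is feasible.
\end{lemma}
\begin{proof}
We define labelings $\ell_{h+1},\dots,\ell_0$ of the objects. Anchors always receive their own labels, and $\ell_{h+1}$ is arbitrary on the ports. If the steps of level $i$ send a port $w$ to $w'$, let $\ell_i(w)=\ell_{i+1}(w')$; this is well defined by (c). On the other ports, $\ell_i$ is arbitrary.

We claim that $\ell_i(u)=\ell_i(v)$ for each step $(u,v;u',v')$ of level $i$. By definition it suffices to show $\ell_{i+1}(u')=\ell_{i+1}(v')$. This holds if $u'=v'$ or if both are anchors. Otherwise it follows from (d) by downward induction on $i$.

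By (b), the labeling $\ell_0$ is constant on every block of the configuration, and $\ell_0(w)=w$ for each terminal port $w$. So no two terminal ports are equivalent.
\end{proof}

\begin{lemma}\label{lem:complete}
Every feasible configuration is described by a valid certificate, for an anchoring in which $Q$ has at most $24N/L$ non-terminal ports, such that
\begin{enumerate}
\item there are at most $3N$ links and at most $4N/\kappa^i$ steps of level $i$;
\item each port occurs in at most $2L$ steps of each level.
\end{enumerate}
\end{lemma}
\begin{proof}
Name each equivalence class by one of its ports, using its terminal port if it has one. Every anchor we create is labeled by the name of the class of its location. Initially $Q$ is the set of terminal ports.

Choose a representative $u'$ in each block of each gadget $g$, and add the link $(g,u,u')$ for each $u$ in the block. Let $E_0$ be the set of pairs that (b) requires to be treated. Then $|E_0|\le4N$, and each port is in at most $T+4\le L$ of these pairs. We construct sets $E_0,\dots,E_h$ of pairs of objects with the following invariant:
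\begin{quote}
$|E_i|\le4N/\kappa^i$, and each port is in at most $L$ pairs of $E_i$. Each pair consists of two different objects, not both anchors, at distance at most $D_i$ and with equivalent locations.
\end{quote}

Let $i<h$. View $E_i$ as an undirected multigraph $H$ without isolated vertices, and let $\vol(B)$ be the sum of the $H$-degrees in $B$. As long as possible, remove from the remaining graph a ball $B$ of radius at most $r$ that has $\vol(B)<L$ and at most $\vol(B)/(2\kappa)$ edges to the other remaining objects. Call the removed balls \emph{small}.

When this stops, every ball of radius $r$ in the remaining graph has volume at least $L$. Otherwise each of the $r$ increases of its radius would multiply its volume by more than $1+1/(2\kappa)$, whereas $(1+1/(2\kappa))^r\ge L$. Take a maximal family of disjoint balls of radius $r$ in the remaining graph. It has at most $2|E_i|/L$ members, and every remaining object is within $H$-distance $2r$ of one of their centers. Add the locations of these centers to $Q$.

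Define a map $p$ on the objects of $H$ that fixes all anchors. For a port $w$, let $p(w)$ be
\begin{itemize}
\item the center of its small ball, if $w$ is in a small ball with no anchor;
\item an anchor in its small ball, if $w$ is in a small ball with an anchor;
\item the anchor at the location of a chosen center within $H$-distance $2r$, if $w$ was not removed.
\end{itemize}
For each $(u,v)\in E_i$, add the step $(u,v;p(u),p(v))$ of level $i$. Its objects have equivalent locations and pairwise distance at most $(4r+1)D_i=D_{i+1}$, so it is a legal step. Let $E_{i+1}$ consist of the pairs $(p(u),p(v))$ whose entries are different and not both anchors.

A pair inside one small ball contributes nothing to $E_{i+1}$, and neither does a pair of objects that were never removed. Every other pair joined some small ball to the remaining objects at the time that ball was removed. Hence
\[ |E_{i+1}|\le\sum_{B\text{ small}}\frac{\vol(B)}{2\kappa}\le\frac{|E_i|}{\kappa}. \]
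If a port is a value of $p$, then its preimage is one small ball. So it is the third or fourth entry of fewer than $L$ steps of level $i$. This proves the invariant for $i+1$, and also Condition~2 for level $i$.

At level $h$, add all ports that occur in $E_h$ to $Q$, and treat each pair of $E_h$ by sending each port $w$ to $\hat w$. Tests (a)--(d) hold by construction. The total number of ports added to $Q$ is at most
\[ \sum_{i<h}\frac{2|E_i|}{L}+2|E_h|\le\frac{16N}{L}+\frac{8N}{L}.\qedhere \]
\end{proof}

\subsection{Finding a Certificate: Proof of Lemma~\ref{lem:sparse}}

By Observation~\ref{obs:config} and Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to search for a valid certificate as in Lemma~\ref{lem:complete} whose configuration costs at most $k$. We enumerate the anchorings allowed there. Their number is $2^{O((N/L)\log N)}=2^{O(N/\log N)}$. For each of them there are polynomially many possible items, and we list them all. The encoding below follows~\cite[Lemma~4.5]{KKN}.

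\paragraph{Groups and buckets.}
Call the ports and the gadgets \emph{sites}. The sites of a link $(g,u,u')$ are $g$ and $u$. The sites of a step are the ports among its entries. Thus every item has between one and four sites, and the tests at a site read only items that have this site.

Split the $O(N)$ sites into $z=\lceil N^{1/5}\rceil$ groups of size $O(N^{4/5})$. Put two items in the same \emph{bucket} if they are both links or both steps of the same level, and their sites meet the same set of groups. There are $O(hz^4)$ buckets.

We enumerate the number of chosen items in each bucket, and a cost allowance for each group such that the allowances sum to at most $k$. There are $2^{O(N^{4/5}\log^2N)}$ possibilities. We keep only those that obey Condition~1 of Lemma~\ref{lem:complete} and in which each group is met by at most $N^{4/5}\log^3N$ chosen items. The certificate of Lemma~\ref{lem:complete} passes this filter, since each site belongs to $O(hL)$ of its items.

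\paragraph{Variables and constraints.}
If $c$ items are to be chosen from a bucket of size $b$, we use $\lceil\log\binom bc\rceil$ Boolean variables for the lexicographic rank of the chosen subset. The subset can be decoded in polynomial time.

Each group has one constraint, on the variables of the buckets that meet it. It checks that these ranks are in range, that the tests hold at all sites of the group, and that the gadgets in the group cost at most its allowance. A constraint with no variables is evaluated directly. The constraints are satisfiable for some enumerated choice if and only if $\opt\le k$.

\paragraph{Running time.}
There are at most $3NT$ possible links, of which at most $3N$ are chosen. A ball of radius $D$ in $\Gamma$ has at most $T^{D+1}$ ports. So there are at most $n_i=2N(2T^{D_{i+1}+1})^3$ possible steps of level $i$, of which at most $s_i=4N/\kappa^i$ are chosen. We use $\prod_j\binom{b_j}{c_j}\le\binom{\sum_j b_j}{\sum_j c_j}$ and $\binom nc\le(en/s)^s$ for $c\le s\le n$. The number of variables is then at most
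\[
O(hz^4)+O(N\log T)+\sum_{i=0}^h s_i\log\frac{en_i}{s_i}
=O\Big(N\log T\sum_{i=0}^h\frac{D_{i+1}}{\kappa^i}\Big).
\]
Since $4r+1\le9\kappa\lceil\log L\rceil$ and $h=O(\sqrt{\log\log N})$, we have
\[ \frac{D_{i+1}}{\kappa^i}\le\kappa\,(9\lceil\log L\rceil)^{h+1}=2^{O(\sqrt{\log\log N}\,\log\log\log N)}=(\log N)^{o(1)}. \]
After padding with unused variables, their number $n$ satisfies $N\le n\le N(\log N)^{o(1)}$. Each variable occurs in at most four constraints. Each constraint involves $O(N^{4/5}\log^4N)\le n^{9/10}$ variables and can be evaluated in $n^{O(1)}$ time from the precomputed tables. So Theorem~\ref{thm:csp} decides each system in time $2^{N/(\log N)^{1/2-o(1)}}$ and polynomial space. This bound absorbs the number of enumerated choices, which we process one at a time. \qed

\end{document}
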